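# Token swapping on trees has no approximation scheme

Claude

*Autonomous unpublished manuscript*

**Abstract.** Token swapping on trees has had a 2-approximation since 1989 and was proved NP-hard in 2021, but no hardness of approximation was known. We prove that it has no polynomial-time approximation scheme (PTAS) unless P = NP. It is NP-hard to approximate within any factor below 62/57, and, by the Unique Games Theorem, within any factor below 5/4. Both bounds hold on subdivided stars and on trees of maximum degree three, where even NP-hardness was open. Both exceed 14/13, the best previous bound for arbitrary graphs. The proof adapts an idea of Hiken and Wein: opposing streams of tokens on a long path can share a constant fraction of their swaps.

## 1. Introduction

An instance of *token swapping* is a connected graph with one token on each vertex, where the tokens have distinct target vertices. A *swap* exchanges the tokens at the ends of an edge. Let OPT be the least number of swaps that brings every token to its target. Let D be the sum over all tokens of the distance from start to target. A swap moves two tokens one step each, so OPT ≥ D/2. To *approximate within r* is to compute a number between OPT and r·OPT.

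### Previous results

On trees the problem is also called sorting with a transposition tree. Akers and Krishnamurthy [2] gave an algorithm that uses at most D swaps, and hence a 2-approximation. Two other 2-approximations are known [14, 15], and no better ratio is known.

Aichholzer et al. [1] proved that the problem on trees is NP-hard. Their proof takes about thirty pages and gives no constant gap. They asked whether there is an inherent barrier to better approximation on trees, and proved such a barrier for a restricted class of algorithms. A PTAS remained possible.

They also asked which trees make the exact problem hard, and left open the case of *subdivided stars*, the trees with at most one vertex of degree greater than two. On subdivided stars, hardness was known only for the weighted coloured variant [5] and the parallel variant [1]. For bounded diameter, hardness was known for graphs of treewidth two [6].

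On arbitrary graphs, Miltzow et al. [12] gave a 4-approximation and proved APX-hardness. Hiken and Wein [10] proved hardness within 14/13 − ε. Their reduction depends on tokens choosing among several routes, so it does not apply to trees.

### New results

**Theorem 1.** The following statements hold for subdivided stars. They also hold for trees of maximum degree three that are induced subgraphs of the square grid.

**(a)** Token swapping is NP-hard to approximate within any constant factor below 62/57.

**(b)** For every small constant ε > 0, it is NP-hard to distinguish OPT ≤ (1+ε)D/2 from OPT ≥ (5/4−ε)D/2. In particular, token swapping is NP-hard to approximate within any constant factor below 5/4.

Part (b) uses Khot's Unique Games Conjecture, which is proved in the recent preprint [13]. A reader who prefers not to rely on that preprint can read (b) as conditional on the conjecture. Nothing else in this paper uses it.

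**Theorem 2.** There are constants R and η > 0 such that token swapping is NP-hard to approximate within 1+η on subdivided stars of diameter at most R.

So there is no PTAS on trees unless P = NP. The exact problem is NP-hard on subdivided stars, on trees of maximum degree three, and on trees of bounded diameter. To our knowledge, all three of these cases were open. Since 62/57 > 1.087 and 14/13 < 1.077, either part of Theorem 1 also improves the bound for arbitrary graphs.

### The idea

Hiken and Wein send a stream of tokens out of a gadget along a long path, and another stream into the gadget. If the streams use the same path, quadratically many swaps advance two tokens at once. This saving is a constant fraction of the total cost, while the cost of rearranging tokens at junctions is of lower order. Their reduction encodes a labelling in the choice of *which path* to share.

A tree offers no choice of path, so we encode a solution in the choice of *when* to share it. Each vertex of a digraph becomes a long path, called a leg, that must be emptied and refilled. All swaps in the leg can be shared if the incoming tokens are available when the leg is emptied. An arc (u,v) sends tokens from deep in leg u to deep in leg v, so it asks that u be emptied before v. The cost beyond D/2 then measures the minimum feedback arc set.

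The main difficulty is that a swap sequence may interleave its work on the legs arbitrarily and park tokens anywhere. Section 4 handles all such sequences. It gives each leg a clock and extracts a vertex order from every clock value.

Some other ingredients have precedents. Paths force an order on tokens in [1], and leaves at a central vertex serve as storage in [5]. Geft [8] reduces feedback arc set to stack rearrangement to prove exact hardness for motion on trees, in a model where tokens move into empty vertices.

## 2. The construction

Digraphs have no loops but may have parallel arcs. An arc (u,v) is *backward* in a linear order of the vertices if v precedes u, and *forward* otherwise. Let fas(G) be the minimum number of backward arcs over all orders. Equivalently, it is the least number of arcs whose deletion makes G acyclic. Write a⁺ = max(a,0).

Let G have n vertices and m arcs, with all in-degrees and out-degrees at most d. Choose an even integer k ≥ 2 and an integer L ≥ (k+1)d.

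**The tree.** The *hub* is a tree with exactly nL vertices and diameter h. For each vertex u of G, choose a hub vertex p_u, called its *port*. Ports may coincide. Attach to p_u a path of L new vertices (u,1), …, (u,L), with (u,1) adjacent to p_u. These new vertices form *leg u*.

The vertex (u,x) has *depth* x, and "up" means towards the hub. For 1 ≤ i ≤ k, *block i* of a leg consists of its d vertices with depths

$$L-id+1,\ \dots,\ L-(i-1)d .$$

Thus block 1 is the deepest.

**The tokens.**

1. For each arc e = (u,v) and each i ∈ {1,…,k}, there is an *arc token* (e,i). It starts in block i of leg u, and its target is in block k+1−i of leg v. The degree bound lets us choose all starts distinct and all targets distinct.
2. The other nL − km tokens that start in legs get distinct targets in the hub.
3. The other nL − km leg vertices become the targets of distinct tokens that start in the hub.
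4. This leaves km hub tokens without a target and km hub vertices that are not yet targets. Match them arbitrarily, and call these tokens *spares*.

Since G has no loops, no token has its start and its target in the same leg. Put

$$B=\frac{nL(L+1)}{2}.$$

Every leg vertex is the start of one token and the target of one token. Each of the 2nL tokens has at most h hub edges on its path. Therefore

$$B\le D/2\le B+hnL. \tag{1}$$

Both theorems follow from the next estimate.

**Proposition 3.** The instance satisfies

$$B+k\bigl(L-(k+1)d\bigr)\operatorname{fas}(G)\ \le\ \mathrm{OPT}\ \le\ B+k\Bigl(L-\frac{(3k-2)d}{4}\Bigr)\operatorname{fas}(G)+6hnL .$$

## 3. Proof of the upper bound

We use three operations.

* **Exchange** two hub tokens. Move the first along the path to the second, and then move the second back along that path. This takes at most 2h swaps and restores all other tokens.
* **Push** a hub token z to (u,y). Exchange z onto p_u and move it down to depth y. The tokens at depths 1, …, y each move up one step, so the top one enters the hub. This takes at most y + 2h swaps.
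* **Pull** the token z at (u,x), using a hub token s. Exchange s onto p_u and move z up to p_u. Then s lands at depth 1, and the tokens at depths 1, …, x−1 each move down one step. This takes at most x + 2h swaps.

A push or pull does not affect deeper vertices of its own leg, or any other leg.

Fix an order of V(G) with fas(G) backward arcs. These arcs have k·fas(G) arc tokens. Call such a token, with start depth x and target depth y, *early* if x ≤ y and *late* otherwise. Give each early or late token its own spare. There are enough spares because fas(G) ≤ m.

**From the start to a configuration P.** Pull every early token, using its spare. Within each leg, do this in order of increasing depth. Each early token is then still at its start when it is pulled. Call the result P.

**From a configuration Q to the target.** Begin at the target configuration, and pull every late token in the same way. Call the result Q. Swaps are reversible, so we can go from Q to the target configuration at the same cost.

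For the token (e,i) we have min(x,y) ≤ L − (max(i, k+1−i) − 1)d. Since k is even,

$$\sum_{i=1}^k\bigl(\max(i,k+1-i)-1\bigr)=\frac{k(3k-2)}{4}.$$

Also k·fas(G) ≤ knd ≤ nL. So these two stages together cost at most

$$k\Bigl(L-\frac{(3k-2)d}{4}\Bigr)\operatorname{fas}(G)+2hnL. \tag{2}$$

**From P to Q.** Process the legs in the chosen order. To process leg v, take y = L, L−1, …, 1 in turn, and push to (v,y) the token that occupies (v,y) in Q. These L pushes make leg v agree with Q. They also move into the hub all L tokens that leg v held in P.

We must check that each token is in the hub when it is to be pushed. A token that lies in leg v in Q is one of the following:

* the spare of a late token;
* a token from item 3 of the construction;
* an early token;
* an arc token of a forward arc (u,v).

Tokens of the first three kinds are in the hub in P. A token of the fourth kind is in leg u in P. It enters the hub when leg u is processed, which happens before leg v is processed. During this stage a token leaves the hub only when it is pushed, and no token is pushed twice. So every push is possible.

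The pushes cost at most B + 2hnL. Afterwards all legs agree with Q, and at most nL exchanges arrange the hub as in Q, at cost at most 2hnL. Adding (2) gives the upper bound. ∎

## 4. Proof of the lower bound

Fix any swap sequence that solves the instance. *Time t* is the moment just after the t-th swap.

A swap *belongs to leg u* if its edge has an endpoint in leg u. Each swap belongs to at most one leg. A swap that belongs to a leg moves one token up and one token down.

A token is *native* to leg u as long as it started in that leg and has never left it. Otherwise it is *foreign* to leg u. A foreign token stays foreign, even if it returns to the leg where it started.

Define the *clock* A_u(t) to be the number of tokens that started in leg u and have left it at least once by time t. The clock rises from 0 to L in unit steps, and it advances only at swaps that belong to leg u. At time t, leg u contains exactly A_u(t) foreign tokens.

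Let z be an arc token with start (u,x) and target (v,y), and let α be the time at which it first leaves leg u. Define its *penalty* by

$$\operatorname{pen}(z)=\bigl(x-A_u(\alpha)\bigr)^+ +\bigl(A_v(\alpha)-(L+1-y)\bigr)^+ .$$

The first term measures how early z leaves leg u. The second measures how late it is for leg v.

**Lemma 4.** The sequence has at least $B+\sum_z \operatorname{pen}(z)$ swaps, where the sum is over all arc tokens.

*Proof.* Classify each swap that belongs to a leg by how many of its two tokens are native to that leg just before the swap. We bound the three classes separately.

*Exactly one native.* Consider the sum of the depths of the natives of leg u. It starts at L(L+1)/2 and ends at 0. A swap with exactly one native changes it by ±1. This includes a swap in which a native leaves the leg from depth 1. Swaps with two natives or with none do not change it. Summing over the legs, this class has at least B swaps.

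*Two natives.* Let z, u, x and α be as above. Exactly x−1 tokens start above z in leg u. By time α, only A_u(α)−1 of the leg's original tokens other than z have left it. So at least x − A_u(α) tokens that started above z are still native at time α.

Just before z leaves, it is at depth 1 and hence above all these tokens. Each of them has therefore been swapped with z, with z moving up and both tokens native. A swap has only one token moving up, so different tokens z account for different swaps. This class thus has at least as many swaps as the sum of the first terms of the penalties. (This is the usual comparison between inversions and displacement; see [7].)

*No native.* Let z have target (v,y), and let β > α be the time at which z enters leg v for the last time. At time β, the token z is foreign to leg v and has depth 1. So A_v(β) − 1 foreign tokens lie below it.

From then on z stays in leg v. A token below z stays below z until it is swapped with z, with z moving down. At the end only L − y tokens lie below z. So z moves down in at least

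$$A_v(\beta)-1-(L-y)\ \ge\ A_v(\alpha)-(L+1-y)$$

swaps that belong to leg v and involve no native. A swap has only one token moving down, so different tokens z again account for different swaps. This class thus has at least as many swaps as the sum of the second terms of the penalties.

Adding the three bounds proves the lemma. ∎

For each θ ∈ {1,…,L}, let ≺_θ order the vertices of G by the time at which their clocks reach θ. There are no ties, since one swap advances at most one clock.

**Lemma 5.** Let z be an arc token with start (u,x) and target (v,y). There are at most pen(z) integers θ such that L+1−y < θ ≤ x and the arc (u,v) is backward in ≺_θ.

*Proof.* Take such a θ. If A_u(α) < θ, then θ lies in the interval (A_u(α), x].

Otherwise the clock of u has reached θ by time α. Since (u,v) is backward in ≺_θ, the clock of v reached θ earlier. So θ lies in the interval (L+1−y, A_v(α)].

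The numbers of integers in these two intervals are the two terms of pen(z). ∎

For z = (e,i), the choice of blocks gives x > L − id and L+1−y ≤ (k+1−i)d. So the range of θ in Lemma 5 contains the set

$$W_i=\{\theta\in\mathbb Z:\ (k+1-i)d<\theta\le L-id\}.$$

This set has L − (k+1)d elements and does not depend on e. Every order ≺_θ has at least fas(G) backward arcs. Hence

$$\sum_z\operatorname{pen}(z)\ \ge\ \sum_{i=1}^k\ \sum_{\theta\in W_i}\#\{e: e\text{ is backward in }\prec_\theta\}\ \ge\ k\bigl(L-(k+1)d\bigr)\operatorname{fas}(G).$$

With Lemma 4, this proves the lower bound and completes the proof of Proposition 3. ∎

## 5. Proof of Theorem 2

The *star hub* is a star on nL vertices with every port at its centre. It has h ≤ 2, and the resulting tree is a subdivided star of diameter at most 2L.

We use the following result [3]: for some constant γ > 0, it is NP-hard to approximate the vertex cover number τ of a cubic graph within 1+γ.

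Given a cubic graph with N vertices, apply Karp's reduction [11]. For each vertex v, create vertices v′ and v″ and the arc (v′,v″). For each edge uv, create the arcs (u″,v′) and (v″,u′). The resulting digraph G has n = 2N vertices, and its in-degrees and out-degrees are at most d = 3.

We have fas(G) = τ. Indeed, deleting the arcs (v′,v″) for all v in a vertex cover destroys every cycle. Conversely, in a set of arcs that meets every cycle, any arc (u″,v′) can be replaced by (v′,v″). After these replacements the set gives a vertex cover, because each edge uv yields the cycle u′u″v′v″. A cubic graph has τ ≥ N/2, so n ≤ 4τ.

Take an even constant k ≥ 6, put L = k², and use the star hub. Proposition 3 gives

$$\Bigl(1-\frac6k\Bigr)\tau\ \le\ \frac{\mathrm{OPT}-B}{k^3}\ \le\ \tau+\frac{12n}{k}\ \le\ \Bigl(1+\frac{48}k\Bigr)\tau. \tag{3}$$

Also B/k³ ≤ nk ≤ 4kτ. Hence OPT/k³ ≤ (4k+9)τ ≤ 6kτ. If OPT ≤ Z ≤ (1+k⁻²)OPT, it follows that

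$$\Bigl(1-\frac6k\Bigr)\tau\ \le\ \frac{Z-B}{k^3}\ \le\ \Bigl(1+\frac{54}k\Bigr)\tau .$$

For a large enough constant k, dividing the middle term by 1 − 6/k approximates τ within 1+γ. This proves Theorem 2 with η = k⁻² and R = 2k². ∎

If we instead take k = 100N, then by (3) the integer nearest to (OPT − B)/k³ is τ. So exact NP-hardness on subdivided stars does not need the PCP theorem.

## 6. Proof of Theorem 1

### 6.1 The source problem

Let G₀ be a digraph with nonnegative rational arc weights that sum to 1. Write fas(G₀) for the minimum total weight of backward arcs over all orders. A random order shows that fas(G₀) ≤ 1/2. Let Gap(c,δ) be the problem of distinguishing

$$\text{YES: }\operatorname{fas}(G_0)\le c+\delta\qquad\text{from}\qquad\text{NO: }\operatorname{fas}(G_0)\ge \tfrac12-\delta .$$

We use two known results. They are usually stated for Maximum Acyclic Subgraph, whose optimum is 1 − fas(G₀).

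* **Bhangale and Khot [4].** Gap(1/4, δ) is NP-hard for every small constant δ > 0. This is the gap of 3/4 versus 1/2 behind their hardness factor 2/3.
* **Guruswami, Manokaran and Raghavendra [9].** The Unique Games Conjecture implies that Gap(0, δ) is NP-hard for every small constant δ > 0.

All our legs have the same length, so we first make the degrees nearly equal.

**Lemma 6.** Fix a rational δ ∈ (0, 1/10). From G₀ one can compute in polynomial time an unweighted digraph G on n vertices, and a polynomially bounded upper bound d on its in-degrees and out-degrees, such that φ = fas(G)/(nd) satisfies:

1. φ ≤ fas(G₀) + δ;
2. if fas(G₀) ≥ 1/2 − δ, then φ ≥ 1/2 − 5δ.

*Proof.* **Removing weights.** Let M = ⌈|E(G₀)|/δ⌉. Replace each arc of weight w by ⌊Mw⌋ parallel arcs, and delete isolated vertices. The resulting digraph G₁ has m₁ arcs, where (1−δ)M ≤ m₁ ≤ M. Moreover,

$$M(\operatorname{fas}(G_0)-\delta)\le\operatorname{fas}(G_1)\le M\operatorname{fas}(G_0).$$

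Put f = fas(G₁)/m₁. Then f ≤ 1/2 and |f − fas(G₀)| ≤ δ.

**Testing balance.** Let out(u) and in(u) denote degrees in G₁. Put

$$S=\{u:\operatorname{out}(u)>\operatorname{in}(u)\},\qquad \Delta=\sum_{u\in S}\bigl(\operatorname{out}(u)-\operatorname{in}(u)\bigr).$$

The arcs leaving S outnumber the arcs entering S by exactly Δ. Place S before its complement, and order each part uniformly at random. The expected number of backward arcs is (m₁ − Δ)/2.

So if Δ > 4δm₁, then f < 1/2 − 2δ and fas(G₀) < 1/2 − δ. In that case, output a single arc with d = 1. Both conclusions then hold. From now on assume Δ ≤ 4δm₁.

**Equalising degrees.** Replace each vertex u by n_u = max(out(u), in(u)) copies. The total number of copies is n = m₁ + Δ, so m₁ ≤ n ≤ (1+4δ)m₁.

Let d = ⌈m₁²/δ⌉. For each arc (u,v) of G₁, put ⌊d/(n_u n_v)⌋ arcs from every copy of u to every copy of v. Call these arcs the *bundle* of that arc. This defines G.

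Since n_u n_v ≤ m₁² ≤ δd, each bundle has between (1−δ)d and d arcs. A copy of u has out-degree at most out(u)·d/n_u ≤ d. In-degrees are bounded in the same way.

Take an optimal order of G₁ and replace each vertex by its copies. This shows that fas(G) ≤ d·fas(G₁).

Conversely, take an optimal order of G, and choose one copy of each vertex independently and uniformly. This induces an order of G₁. Each arc of G₁ is backward with probability equal to the fraction of its bundle that is backward. These fractions therefore sum to at least fas(G₁), and so fas(G) ≥ (1−δ)d·fas(G₁). Consequently

$$f\ \ge\ \varphi\ \ge\ \frac{1-\delta}{1+4\delta}\,f\ \ge\ f-3\delta .$$

Both conclusions follow. ∎

### 6.2 A hub of degree three

Suppose L ≥ max(n,8), and let q = ⌈√(nL)⌉. Then n ≤ q and 2q ≤ nL ≤ q².

The *comb hub* lies in the square grid. It contains the horizontal path from (1,0) to (2q,0). Above each of the q even-numbered vertices of this path, attach a vertical path with between 0 and q new vertices, so that the hub has exactly nL vertices in total. The ports are the grid points (1,0), (3,0), …, (2n−1,0), and the legs run vertically downwards from them.

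The resulting tree has maximum degree three and is an induced subgraph of the grid. The hub has diameter at most 4q. So both the star hub and the comb hub satisfy

$$h\le 8\sqrt{nL}.$$

### 6.3 The gap

Fix a small rational δ > 0. Given an instance of Gap(c,δ), compute G and d by Lemma 6. For ρ ∈ {2/5, 1/2}, set

$$k=2\lceil n/\delta^2\rceil,\qquad L=kd/\rho .$$

Then L is an integer, L ≥ (k+1)d, and L ≥ max(n,8). Build the instance of Section 2 with either hub. It has 2nL vertices, so the reduction takes polynomial time.

Our choices give 1/L ≤ d/L ≤ δ and h/L ≤ 8δ. They also give k·fas(G) = φρnL, where φ ≤ 1. By (1), both B and D/2 equal (1+O(δ))·nL²/2. Here and below the implied constants are absolute. Dividing Proposition 3 by D/2 yields

$$1+2\varphi\rho(1-\rho)-O(\delta)\ \le\ \frac{\mathrm{OPT}}{D/2}\ \le\ 1+2\varphi\rho\Bigl(1-\frac{3\rho}4\Bigr)+O(\delta).$$

By Lemma 6, a YES instance has φ ≤ c + 2δ and a NO instance has φ ≥ 1/2 − 5δ. Substituting gives the following bounds on OPT/(D/2).

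| Source | c | ρ | YES instances | NO instances |
|---|---|---|---|---|
| [4] | 1/4 | 2/5 | at most 57/50 + O(δ) | at least 62/50 − O(δ) |
| [9] with [13] | 0 | 1/2 | at most 1 + O(δ) | at least 5/4 − O(δ) |

The quantity D is computable in polynomial time, and δ can be any small constant. The first row proves Theorem 1(a), and the second proves Theorem 1(b). ∎

We do not determine the optimal approximation ratio on trees. Unless P = NP, Theorem 1(b) and the algorithm of [2] place it between 5/4 and 2.
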